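\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmM}{Main Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\crp}{\mathrm{CrP}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\uc}{\mathbb{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\lam}{\mathcal{L}}
\newcommand{\si}{\sigma}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\sm}{\setminus}
\newcommand{\ol}{\overline}
\newcommand{\oc}{\ol{c}}
\newcommand{\oy}{\ol{y}}
\newcommand{\oz}{\ol{z}}
\newcommand{\chd}[2]{\ol{#1,\,#2}}
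\newcommand{\pr}[2]{\langle #1,#2\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[A model of the cubic connectedness locus: a short proof]
{A model of the cubic connectedness locus:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Blokh, Oversteegen and Timorin that the
cubic connectedness locus maps continuously onto the space of alliances of
critical portraits.
\end{abstract}

\maketitle

\section{Introduction}

The Mandelbrot set is full of small copies of itself. When each maximal copy is
shrunk to a point, and so is the filled main cardioid, what remains is a dendrite
that records how the copies are arranged. Blokh, Oversteegen and Timorin
\cite{bot20} found a cubic counterpart of this picture. They divided the space of
cubic critical portraits into sets called \emph{alliances} and mapped the cubic
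connectedness locus continuously onto the quotient. Their later article with Wang
\cite{botw25} recasts the construction in terms of tuning and proves further
results about its fibers, which we do not treat. Related questions on portraits
and laminations are studied in \cite{bot26a,bot26b}.

Both \cite{bot20} and \cite{botw25} go through the theory of gaps of invariant
laminations. The proof in \cite{bot20} uses the classification of invariant gaps
\cite{bopt16}, the theory of perfect laminations \cite{bopt20}, a theorem on
periodic cutpoints \cite{bopt13}, and results of Kiwi \cite{kiw01,kiw02,kiw04}.
We prove the Main Theorem of \cite{bot20} without these tools and without using
gaps. The combinatorial part is derived directly from the definition of a
lamination. Its main step, Lemma \ref{l:main}, shows that in a lamination with no
weak portrait the edges of a certain invariant polygon are limits of leaves.
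Pulling back one such edge gives an explicit \emph{least} lamination compatible
with a given non-prime portrait, and the theorem is read off from it. The dynamics
of polynomials enters through three classical facts listed in Section
\ref{s:model}.

Several ideas are borrowed. Besides the definitions, we take from \cite{bot20} the
plan of pulling back an invariant polygon, the use of dense critical orbits, and
the use of infinitely many periodic leaves to avoid parabolic cycles. The polygon
is a rotation set in the sense of Goldberg and Milnor \cite{gol92,gm93}. Pullbacks
of chords go back to Thurston \cite{thu85}, and our one-sided version mimics the
one-sided itineraries of \cite{bfh92,poi09}. Lemma \ref{l:per} is the usual
construction of periodic orbits near a homoclinic one. Lemma \ref{l:compact} is
due to \cite{bmov13}, and Lemma \ref{l:land} is a special case of the closedness
of rational laminations \cite{kiw01}; we include proofs of both.

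\section{Statement of the main result}

Let $\M_3$ be the set of polynomials $P(z)=z^3+az+b$ with connected Julia set. It
is compact \cite{bh88}. As in \cite{botw25}, we work with monic centered
polynomials so that external angles are defined. (To pass to affine conjugacy
classes, one identifies $P(z)$ with $-P(-z)$ and divides the model by the shift of
angles by $1/2$.)

Identify the unit circle with $\uc=\R/\Z$ and set $\si(x)=3x$. The map $\si$ acts
on chords through their endpoints. The open arc $(a,b)$ runs counterclockwise from
$a$ to $b$ and is \emph{spanned} by the chord $\chd ab$. Two chords \emph{cross}
if their endpoints are four distinct points that alternate. A chord
$\oc=\chd{a}{a+1/3}$ is \emph{critical}; we put $I(\oc)=(a,a+1/3)$ and call the
point $\si(\oc)$ its \emph{critical value}. A \emph{(critical) portrait} is an
unordered pair $\K=\{\oc,\oy\}$ of distinct non-crossing critical chords.
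Portraits form a compact M\"obius band $\crp$. The portrait $\K$ is \emph{weak} if
the forward orbit of $\si(\oc)$ misses $I(\oy)$ or that of $\si(\oy)$ misses
$I(\oc)$, and \emph{strong} otherwise. Weak portraits form a closed set.

By a \emph{lamination} we always mean a nonempty sibling invariant cubic
lamination, see Definition \ref{d:lam}. A portrait is \emph{compatible} with
$\lam$ if its chords cross no leaf of $\lam$. The set of such portraits is denoted
by $\Cc(\lam)$.

\begin{dfn}[\cite{bot20}]
Two portraits are \emph{friends} if some lamination is compatible with both. A
portrait is \emph{prime} if one of its friends has a weak friend. The
\emph{prime alliance} $\A_0$ consists of all prime portraits. A \emph{chief} is a
lamination that is minimal by inclusion (cf.\ Remark \ref{r:limit}). A chief
$\lam$ is \emph{regular} if no portrait in $\Cc(\lam)$ has a weak friend, and then
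$\Cc(\lam)$ is called a \emph{regular alliance}.
\end{dfn}

Let $P\in\M_3$. A point is \emph{legal} if some iterate of $P$ takes it to a
repelling periodic point. Write $\Theta(w)$ for the set of angles of the external
rays landing at $w$. Call $P$ \emph{visible} if $|\Theta(w)|\ge2$ for some legal
$w$. In this case the edges of the convex hulls of the sets $\Theta(w)$, with $w$
legal, form a lamination $\lam_P$ together with their limits and the points of
$\uc$. If $P$ is visible and $\lam_P$ contains a regular chief $\lam$ (it will be
unique), put $\A_P=\Cc(\lam)$. In all other cases put $\A_P=\A_0$.

\begin{thmM}[\cite{bot20}]
The alliances form an upper semicontinuous partition of $\crp$, and the regular
ones fill an open dense subset. The assignment $P\mapsto\A_P$ is a continuous
surjection from $\M_3$ to the quotient of $\crp$ by this partition.
\end{thmM}

\section{Critical portraits and laminations}

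\begin{dfn}[\cite{bmov13}]\label{d:lam}
A \emph{prelamination} is a family $\lam$ of pairwise non-crossing chords that
contains all points of $\uc$ and at least one nondegenerate chord, and satisfies
the following.
\begin{enumerate}
\item We have $\si(\lam)=\lam$.
\item If $\ell\in\lam$ and $\si(\ell)$ is nondegenerate, then $\ell$ is one of
three pairwise disjoint chords of $\lam$ with the same image.
\end{enumerate}
The nondegenerate chords of $\lam$ are its \emph{leaves}. A \emph{lamination} is a
prelamination that is closed in the space of chords.
\end{dfn}

Thus over every leaf $m$ there is a \emph{sibling collection}: three disjoint
leaves whose endpoints are the six preimages of the endpoints of $m$.

\begin{lem}\label{l:compact}
The closure of a prelamination is a lamination. Every sequence of laminations has
a subsequence converging to a lamination in the Hausdorff metric. If
$\lam_i\to\lam$, $\K_i\to\K$ and $\K_i\in\Cc(\lam_i)$, then $\K\in\Cc(\lam)$.
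\end{lem}

\begin{proof}
Absence of crossings and condition (1) pass to limits. If sibling collections
converge and the limit of their images is nondegenerate, then the six limit
endpoints are distinct; this gives (2). Measure a chord by the shorter arc it
spans. As $\si$ triples lengths below $1/6$, every prelamination has a leaf of
length at least $1/6$, and hence so does every limit.
\end{proof}

A portrait $\K=\{\oc,\oy\}$ has three \emph{regions}: the arcs $I(\oc)$ and
$I(\oy)$, and the complement of their closures. For a region $R$, let $R^*$ be $R$
together with the endpoints of the chords that bound it. These chords are $\oc$ in
the first case, $\oy$ in the second, and both in the third. Gluing the two
endpoints of each bounding chord turns $R^*$ into a circle, which $\si$ maps onto
$\uc$ by an orientation preserving homeomorphism. In particular, each point other
than the critical values has exactly one preimage in each region. A chord that has
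an endpoint in $R$ and does not cross the chords of $\K$ has its other endpoint in
$R^*$.

\begin{lem}\label{l:pull}
Let $\lam$ be a prelamination.
\begin{enumerate}
\item If $\si(\chd{x}{x'})$ crosses a leaf $m$, then $\chd{x}{x'}$ crosses a leaf
whose image is $m$.
\item Let $\K$ be compatible with $\lam$. If $p,q$ lie in one region of $\K$ and
$\si(\chd pq)$ is a leaf, then $\chd pq$ is a leaf.
\end{enumerate}
\end{lem}

\begin{proof}
(1) As a point travels along $(x,x')$, its image passes through the endpoints of
$m$ an odd number of times. Hence some leaf in a sibling collection over $m$ has
exactly one endpoint in $(x,x')$.

(2) Let $R$ be the region. In a sibling collection over $\si(\chd pq)$, the leaf
that starts at $p$ ends at a preimage of $\si(q)$ in $R^*$. The only such preimage
is $q$.
\end{proof}

The next lemma is our source of critical chords.

\begin{lem}\label{l:chord}
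Let $\lam$ be a lamination, and let $J=(a,b)$ be an arc of length at least $1/3$
such that $\chd ab$ crosses no leaf. Then some critical chord $\oz$ with
$I(\oz)\subset J$ crosses no leaf. If all proper subarcs of $J$ spanned by leaves
are shorter than $1/3$, then one can take $\oz=\chd{a}{a+1/3}$.
\end{lem}

\begin{proof}
We start with the second claim, and use real coordinates with $a<b<a+1$. Suppose
that a leaf crosses $\chd{a}{a+1/3}$. Its endpoints satisfy $a<p<a+1/3<q\le b$, so
$q-p<1/3$. Its sibling with the endpoint $q-1/3\in(a,p)$ ends at $p+1/3$ or
$p+2/3$. This sibling does not cross $\chd ab$, so it spans a proper subarc of $J$
of length at least $2/3-(q-p)>1/3$, a contradiction.

For the first claim, consider $J$ and its subarcs of length at least $1/3$ spanned
by leaves. Since $\lam$ is closed, one of them is shortest. Apply the second claim
to it.
\end{proof}

\begin{cor}\label{c:basic}
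For every lamination $\lam$ the set $\Cc(\lam)$ is nonempty. Friendship is a
closed reflexive relation, and $\A_0$ is closed.
\end{cor}

\begin{proof}
Apply Lemma \ref{l:chord} to the longer arc spanned by a leaf to get a critical
chord $\oc$, and then to the longer arc spanned by $\oc$ to get $\oy$. Then
$\{\oc,\oy\}\in\Cc(\lam)$.

Friendship is closed by Lemma \ref{l:compact}. Since the set of weak portraits is
compact, $\A_0$ is closed too. It is enough to check reflexivity on a dense set.
So let the chords of $\K$ be disjoint, and let the orbits of the critical values
miss their endpoints. Starting with the chords of $\K$, repeatedly add the three
preimages of each chord, one in each region. Preimages are disjoint from the
chords of $\K$ and from preimages in other regions, and two preimages in one
region meet only if their images do. By induction all these chords are disjoint.
With the points of $\uc$ they form a prelamination, whose closure is compatible
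with $\K$.
\end{proof}

\section{Invariant polygons and regular alliances}

Let $\K$ be a strong portrait. As $\si$ has only two fixed points, we can choose a
region $R$ of $\K$ that contains neither. Put
\[
G=\{x\in\uc:\ \si^n(x)\in R^*\text{ for all }n\ge0\}.
\]

\begin{lem}\label{l:G}
The set $G$ is a finite subset of $R$, has at least two points, and is permuted by
$\si$.
\end{lem}

\begin{proof}
The set $G$ is compact and forward invariant, and it is nonempty because
$\si(R^*)=\uc$. A point of $R^*\sm R$ is an endpoint of a chord bounding $R$, say
$\oc$, and then $R^*$ misses $I(\oy)$. If such a point were in $G$, then $\K$
would be weak. Thus $G\subset R$, and $\si$ is injective on $G$. As $\si$ triples
small distances, there is $\delta>0$ such that the orbits of any two distinct
points of $G$ eventually stay at least $\delta$ apart. Hence $|G|\le1/\delta$, and
$\si$ permutes $G$. Finally, $G$ contains no fixed point, so $|G|\ge2$.
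\end{proof}

The \emph{holes} of a closed set $X\subset\uc$ are the components of $\uc\sm X$.
We say that $\lam$ \emph{approaches} an ordered pair $\pr ab$ of distinct points
if it has leaves $\chd{a+s}{b-t}$ with $s,t>0$ both arbitrarily small.

\begin{lem}\label{l:main}
Let $\lam$ be a lamination such that $\Cc(\lam)$ contains no weak portrait. Let
$\K\in\Cc(\lam)$, and let $G$ be as above. Then $\lam$ approaches $\pr ab$ for
every hole $(a,b)$ of $G$.
\end{lem}

\begin{proof}
Suppose that a leaf has an endpoint in $G$ or separates two points of $G$. Since
$G\subset R$, both of its endpoints lie in $R^*$. By the description of
$\si|_{R^*}$, its image is again a leaf that has an endpoint in $G$ or separates
two points of $G$. By induction, both endpoints lie in $G$.

Call all other leaves \emph{outer}. An outer leaf $\ell$ spans an open arc
$A(\ell)$ whose closure lies in a hole of $G$. Any two of these arcs are nested or
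disjoint. Let $U$ be the complement of their union. It is closed and contains $G$.
Fix $g\in G$; then $x\in U$ if and only if $\chd xg$ crosses no outer leaf. A leaf
with an outer image is outer, so Lemma \ref{l:pull}(1) gives $\si(U)\subset U$.

If $U=G$, then every compact subarc of $(a,b)$ is covered by finitely many arcs
$A(\ell)$, hence by one of them, and the lemma follows. Assume that $U\ne G$. We
will find a weak portrait in $\Cc(\lam)$.

\emph{Case 1: $U$ has a hole $J$ of length at least $1/3$.} The orbit of a point
of $U\sm G$ leaves $R^*$. Hence $U$ meets both open arcs spanned by some chord
$\oc\in\K$. The endpoints of $\oc$ then lie in $U$. Indeed, if one of them were in
some $A(\ell)$, then $A(\ell)$ would contain one of these two arcs, because $\ell$
does not cross $\oc$. The chord spanning $J$ crosses no leaf, so Lemma
\ref{l:chord} gives a critical chord $\oz$ that crosses no leaf and has
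$I(\oz)\subset J$. It does not cross $\oc$, and it differs from $\oc$ since
$I(\oc)$ meets $U$. The orbit of $\si(\oc)$ stays in $U$ and so misses $I(\oz)$.
Thus $\{\oc,\oz\}\in\Cc(\lam)$ is weak.

\emph{Case 2: all holes of $U$ are shorter than $1/3$.} Then so are all arcs
$A(\ell)$. The set $\uc\sm R^*$ contains two disjoint open arcs of length $1/3$.
Let $(p,q)$ be the hole of $G$ containing the first of them. By the second claim
of Lemma \ref{l:chord}, the chord $\oz=\chd{p}{p+1/3}$ crosses no leaf. If the
second arc lies in another hole of $G$, let $J$ be that hole. Otherwise let
$J=(p+1/3,q)$. In both cases $J$ has length at least $1/3$ and misses
$G\cup I(\oz)$. The chord spanning $J$ crosses no leaf: a crossing leaf could only
be an outer leaf $\ell$ with $p+1/3\in A(\ell)$, and it would cross $\oz$. Lemma
\ref{l:chord} gives a critical chord $\oz'$ that crosses no leaf and has
$I(\oz')\subset J$. The orbit of $\si(\oz)$ stays in $G$ and so misses $I(\oz')$.
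Thus $\{\oz,\oz'\}\in\Cc(\lam)$ is weak.
\end{proof}

The orbit of a critical value may hit $G$, so we pull back from one side. Let
$\pr pq$ be an ordered pair of distinct points. For small $s,t>0$, the points
$p+s$ and $q-t$ are not critical values of $\K$. Their preimages in a given region
have the form $p'+s/3$ and $q'-t/3$, with $p',q'$ independent of $s,t$. Call
$\pr{p'}{q'}$ a \emph{pullback} of $\pr pq$. The three pullbacks together use all
six preimages of $p$ and $q$. By Lemma \ref{l:pull}(2), a lamination that is
compatible with $\K$ and approaches a pair also approaches its pullbacks.

\begin{prop}\label{p:least}
Suppose that $\K$ has no weak friend. Then among the laminations compatible with
$\K$ there is one, $\Lambda_\K$, that is contained in all of them. Consequently,
$\Lambda_\K$ is the only chief compatible with $\K$, and $\Cc(\Lambda_\K)$ is the
set of all friends of $\K$.
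\end{prop}

\begin{proof}
Being its own friend, $\K$ is strong. Fix a hole $(a,b)$ of $G$, and let $\Pc$ be
the set of iterated pullbacks of $\pr ab$. Since $a$ and $b$ are periodic with
orbits in $R$, the pair $\pr ab$ itself is in $\Pc$. Hence every pair in $\Pc$ is
one of the three pullbacks of a pair in $\Pc$.

Let $\lam$ be any lamination compatible with $\K$. Then $\Cc(\lam)$ contains no
weak portrait. By Lemma \ref{l:main}, $\lam$ approaches $\pr ab$, and therefore
every pair in $\Pc$. Thus the chords given by the pairs in $\Pc$ are leaves of
$\lam$. In particular, they do not cross, and the three pullbacks of a pair give
disjoint chords. With the points of $\uc$ they form a prelamination. Its closure
$\Lambda_\K$ lies in $\lam$ and does not depend on $\lam$.
\end{proof}

\begin{lem}\label{l:per}
Suppose that $\K$ has no weak friend, and let $F\subset\uc$ be finite. Then
$\Lambda_\K$ has a leaf whose endpoints are periodic and lie outside $F$.
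\end{lem}

\begin{proof}
Keep the notation of the previous proof. Let $\si^n$ fix $a$ and $b$, and write
$e(s,t)=\chd{a+s}{b-t}$. Choose a small $\delta>0$ and put $V=(0,\delta)^2$. Since
the orbits of $a,b$ lie in $R$, Lemma \ref{l:pull}(2) shows that
$e(s/3^n,t/3^n)\in\Lambda_\K$ whenever $(s,t)\in V$ and $e(s,t)\in\Lambda_\K$.

Lemma \ref{l:main} applies to $\Lambda_\K$ itself, in which the chords from $\Pc$
are dense among the leaves. Hence some $N$-fold pullback $\pr{a_1}{b_1}$ of
$\pr ab$ gives a chord $e(s_1,t_1)$ with $(s_1,t_1)\in V$. Let $m=N+kn$ with $k$
large. Pull back $kn$ times along the orbit of $\pr ab$, and then $N$ times
towards $\pr{a_1}{b_1}$. By Lemma \ref{l:pull}(2), if $(s,t)\in V$ and
$e(s,t)\in\Lambda_\K$, then
\[
\chd{a_1+s/3^m}{b_1-t/3^m}\in\Lambda_\K .
\]
This chord is mapped to $e(s,t)$ by $\si^m$. It equals $e(T(s,t))$, where
\[
T(s,t)=(s_1,t_1)+3^{-m}(s,t)\quad\text{or}\quad T(s,t)=(s_1,t_1)-3^{-m}(t,s),
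\]
according to whether $a_1=a+s_1$ or $a_1=b-t_1$. For large $k$, the map $T$
contracts $V$ into a compact subset of $V$. Iterating it from $(s_1,t_1)$, we
obtain in the limit a leaf of $\Lambda_\K$ that is mapped to itself by $\si^m$.
The endpoints of this leaf differ from $a_1,b_1$ and tend to them as $k\to\infty$.
So they lie outside $F$ for large $k$.
\end{proof}

Call a portrait \emph{typical} if both of its critical values have dense orbits.
Typical portraits are strong. They are dense in $\crp$, since almost every angle
has a dense orbit.

\begin{lem}\label{l:typical}
Every friend of a typical portrait is typical.
\end{lem}

\begin{proof}
Let $\K,\K'\in\Cc(\lam)$ with $\K$ typical. Let $S$ be the closed set of points of
$\uc$ that are limits of leaves of $\lam$. Endpoints of leaves are dense in $\uc$,
because their preimages are also endpoints of leaves. Hence every arc spanned by a
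leaf contains a shorter such arc, and $S\ne\varnothing$ by compactness. Clearly
$\si(S)\subset S$. By Lemma \ref{l:pull}(2), if $x\in S$ is not a critical value
of $\K$, then $\si^{-1}(x)\subset S$. So $S$ contains either a critical value or
all iterated preimages of a point. In both cases $S=\uc$.

Let $\oc'\in\K'$. Three closed arcs of length $1/3$ cannot be disjoint, so $\oc'$
meets some $\oc\in\K$. If they share an endpoint, then $\si(\oc')=\si(\oc)$ has a
dense orbit. Otherwise they cross. Take endpoints $p$ of $\oc$ and $p'$ of $\oc'$.
A leaf crossing $\chd{p}{p'}$ would cross $\oc$ or $\oc'$, so there is no such
leaf. By Lemma \ref{l:pull}(1), no image of $\chd{p}{p'}$ crosses a leaf. Since
$S=\uc$, any open arc contains the closure of an arc $A$ spanned by a leaf. For
some $n\ge1$ we have $\si^n(p)\in A$, and then $\si^n(p')$ lies in the closure of
$A$. Thus $\si(\oc')$ has a dense orbit.
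\end{proof}

We can now prove the combinatorial half of the Main Theorem.

\begin{thm}\label{t:part}
The alliances form an upper semicontinuous partition of $\crp$, and friends belong
to the same alliance. The union of the regular alliances is open and dense.
\end{thm}

\begin{proof}
Let $\K$ be a portrait that is not prime. Then neither $\K$ nor any of its friends
has a weak friend. By Proposition \ref{p:least}, $\Lambda_\K$ is a regular chief,
so $\K$ lies in a regular alliance. Conversely, let $\lam$ be a regular chief and
$\K\in\Cc(\lam)$. By the same proposition, $\lam=\Lambda_\K$, and $\Cc(\lam)$ is
the set of friends of $\K$. None of them has a weak friend, so $\K$ is not prime.

Thus the regular alliances cover exactly $\crp\sm\A_0$, and each of them is the
set of friends of any of its members. Hence the alliances form a partition, whose
equivalence relation is the union of friendship and $\A_0\times\A_0$. This
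relation is closed by Corollary \ref{c:basic}, so the partition is upper
semicontinuous. The set $\crp\sm\A_0$ is open, and it contains all typical
portraits by Lemma \ref{l:typical}.
\end{proof}

In particular, the quotient space is compact and metrizable.

\section{The model}\label{s:model}

We use the following classical facts about polynomials $P\in\M_3$.

\begin{itemize}
\item[(F1)] (See \cite{mil06}.) Every periodic ray lands at a repelling or
parabolic periodic point. There are finitely many parabolic cycles. At a legal
point or a parabolic periodic point only finitely many rays land, and their angles
are rational.
\item[(F2)] (\cite{dh85}, cf.\ \cite[Lemma B.1]{gm93}.) Let $w$ be a legal point
of $P$ with no critical point in its forward orbit. For all $Q\in\M_3$ near $P$,
the rays of $Q$ with angles in $\Theta(w)$ land at one legal point $w(Q)$, and
$w(Q)\to w$ as $Q\to P$.
\item[(F3)] (\cite{bfh92}, see also \cite{poi09}.) Suppose that the endpoints of
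the chords of a portrait $\K$ are strictly preperiodic, and that its two critical
values fall into cycles of different periods. Then there is a postcritically
finite $P\in\M_3$ with only repelling cycles such that, for each chord of $\K$,
the two corresponding rays land together.
\end{itemize}

Let $X$ be a union of grand orbits of legal points, with $|\Theta(w)|\ge2$ for
some $w\in X$. Let $\Ec(X)$ consist of the points of $\uc$ and the edges of the
convex hulls of the sets $\Theta(w)$, $w\in X$. This is a prelamination. Indeed,
distinct rays are disjoint, so the edges do not cross. Also, $P$ takes consecutive
rays at $w$ to consecutive rays at $P(w)$. So if $\be$ follows $\al$ in
$\Theta(w)$, we get a sibling collection over $\chd\al\be$ by joining each
preimage of $\al$ to the angle that follows it at the same landing point, and
every edge with a nondegenerate image arises in this way. When $X$ consists of all
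legal points, we write $\Ec_P$ for $\Ec(X)$. Its closure is $\lam_P$.

For visible $P$, the set $\Cc(\lam_P)$ is nonempty and consists of friends, so it
lies in one alliance. \emph{This alliance is $\A_P$.} Indeed, take
$\K\in\Cc(\lam_P)$. If $\K$ is not prime, then $\Lambda_\K$ is the unique chief in
$\lam_P$, and it is regular. If $\K$ is prime, then no regular chief is compatible
with $\K$, so $\lam_P$ contains none.

\begin{lem}\label{l:land}
Let $P$ be visible, and let $\al\ne\be$ be fixed by $\si^n$. Suppose that for some
real $s,t$ all chords
\[
\ell_k=\chd{\al+s/3^{nk}}{\be+t/3^{nk}},\qquad k\ge0,
\]
are leaves of $\Ec_P$. Then the rays of angles $\al$ and $\be$ land together.
\end{lem}

\begin{proof}
If $s=t=0$, there is nothing to prove. If just one of $s,t$ vanishes, then
infinitely many rays land at one legal point, contrary to (F1). If $s,t$ have the
same sign, then $\ell_k$ crosses $\ell_{k+1}$ for large $k$. So we may assume that
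$s>0>t$.

Put $f=P^n$. Let $\Gamma_k$ be the line formed by the two rays of $\ell_k$ and
their landing point $w_k$. Then $f$ maps $\Gamma_{k+1}$ homeomorphically onto
$\Gamma_k$. By (F1), the points $w_k$ do not all lie in one cycle, so they are
distinct from some moment on. Discarding initial terms, we may assume that the
lines $\Gamma_k$ are disjoint and that each separates the earlier ones from the
later ones. For $k\ge3$, let $W_k$ be the open strip between $\Gamma_1$ and
$\Gamma_k$. The increasing union $W$ of these strips is a simply connected domain.
Discarding more terms, we may assume that $W$ contains no critical value of $f$.

Let $h$ be the branch of $f^{-1}$ on $W$ with $h(\Gamma_2)=\Gamma_3$. The
connected set $h(W_k)$ contains $\Gamma_3$. It misses $\Gamma_1$ and
$\Gamma_{k+1}$, because their $f$-images miss $W_k$. Hence $h(W_k)\subset W_{k+1}$
and $h(W)\subset W$. The iterates $h^j$ are inverse branches of iterates of a
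polynomial, so they are locally bounded and form a normal family.

The domain $W$ contains the open sector swept by the rays of angles $\al+u$ with
small $u>0$. On this sector $h$ divides both $u$ and the potential by $3^n$. Thus,
in the B\"ottcher coordinate, $h$-orbits in the sector approach the boundary point
of angle $\al$ nontangentially. By Lindel\"of's theorem, they converge to the
landing point of the ray of angle $\al$. The same argument applies to $\be$ and
the angles $\be-u$. So a limit function of $(h^j)$, being holomorphic on the
connected set $W$, is identically equal to each of the two landing points.
\end{proof}

An \emph{anchor} of $P$ is a repelling periodic point $w$ with $|\Theta(w)|\ge2$
that does not lie in the forward orbit of a critical point.

\begin{lem}\label{l:cont}
If $P$ has an anchor, then the map $Q\mapsto\A_Q$ is continuous at $P$.
\end{lem}

\begin{proof}
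Let $X$ be the grand orbit of an anchor. It contains no critical points. The
closure $\lam$ of $\Ec(X)$ is a lamination contained in $\lam_P$. Let $P_i\to P$.
By (F2), $P_i$ is visible for large $i$. Choose $\K_i\in\Cc(\lam_{P_i})$. It is
enough to show that every limit point $\K$ of $(\K_i)$ lies in $\A_P$.

Let $\ell$ be a leaf of $\Ec(X)$. By (F2), for large $i$ the two rays of $P_i$
corresponding to $\ell$ land at a noncritical legal point $w_i$. A chord of $\K_i$
crosses no edge of the convex hull of $\Theta(w_i)$. So if it crossed $\ell$, both
of its endpoints would lie in $\Theta(w_i)$, and $w_i$ would be critical. Thus the
chords of $\K_i$ do not cross $\ell$, and neither do those of $\K$. Hence
$\K\in\Cc(\lam)$. Since $\Cc(\lam)\supset\Cc(\lam_P)$, the portrait $\K$ has a
friend in $\A_P$, and so $\K\in\A_P$.
\end{proof}

\begin{lem}\label{l:anchor}
Let $P_i\to P$, where all $P_i$ are visible. If portraits
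$\K_i\in\Cc(\lam_{P_i})$ converge to a portrait $\K$ that is not prime, then $P$
has an anchor.
\end{lem}

\begin{proof}
Passing to a subsequence, assume that the laminations $\lam_{P_i}$ converge. Their
limit is compatible with $\K$, so it contains $\Lambda_\K$.

Let $F$ be the set of periodic angles $\theta$ such that the orbit of $\theta$
contains an endpoint of a chord of $\K$, or the ray of $P$ of angle $\theta$ lands
at a parabolic point or in the forward orbit of a critical point. By (F1), $F$ is
finite. Lemma \ref{l:per} gives a leaf $\ell=\chd\al\be$ of $\Lambda_\K$ with
$\al,\be\notin F$, both fixed by some $\si^n$.

Each image of $\ell$ has both endpoints in one region of $\K$, and this persists
under small changes of the chord and of the portrait. Hence, by Lemma
\ref{l:pull}(2), there is $\delta>0$ such that for all large $i$ and all
$|s|,|t|<\delta$,
\[
\chd{\al+s}{\be+t}\in\Ec_{P_i}\quad\Longrightarrow\quad
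\chd{\al+s/3^n}{\be+t/3^n}\in\Ec_{P_i}.
\]
Since $\ell$ belongs to the limit of $\lam_{P_i}$, for large $i$ the left side
holds for some such $s,t$. By Lemma \ref{l:land}, the rays of $P_i$ of angles
$\al$ and $\be$ land together. The rays of $P$ of these angles land at repelling
periodic points outside the critical orbits. By (F2), these two points coincide,
and we have found an anchor.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
In view of Theorem \ref{t:part}, it remains to prove continuity and surjectivity.
By Lemma \ref{l:cont}, we only need to check continuity at a polynomial $P$ with
no anchor. Lemma \ref{l:anchor}, applied to a constant sequence, shows that
$\A_P=\A_0$. Suppose that $P_i\to P$ but $\A_{P_i}\not\to\A_0$. Then along a
subsequence the alliances $\A_{P_i}$ are regular and converge to a regular
alliance. These $P_i$ are visible, and portraits $\K_i\in\Cc(\lam_{P_i})$ have a
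limit point that is not prime. By Lemma \ref{l:anchor}, $P$ has an anchor, a
contradiction.

Let $\K$ and $P$ be as in (F3). The rays corresponding to a chord of $\K$ land at
one legal point. Hence $P$ is visible and $\K\in\Cc(\lam_P)\subset\A_P$. Such
portraits are dense in $\crp$: take the two critical values among the iterated
preimages of $0$ and of $1/4$, respectively. So the image of $\M_3$ is dense in
the quotient space. Being compact, it is the whole space.
\end{proof}

\begin{rem}\label{r:limit}
In \cite{bot20}, chiefs are also required to lie in a limit of \emph{clean}
laminations, that is, laminations in which any two distinct leaves that meet are
edges of one finite complementary polygon. For regular chiefs this is automatic,
so the alliances above are those of \cite{bot20}. Indeed, for $P$ as in (F3) the
Julia set is locally connected, and the edges of the convex hulls of all sets
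$\Theta(w)$ form a clean lamination \cite{bmov13} compatible with the given
portrait. By density and Lemma \ref{l:compact}, every portrait $\K$ is compatible
with a limit of clean laminations. If $\K$ is not prime, this limit contains
$\Lambda_\K$.
\end{rem}

\end{document}
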